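\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Bs}{\operatorname{Bs}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\phi{\varphi}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Examples}[Theorem]{Examples}
\numberwithin{equation}{section}

\begin{document}

\title{Tangential projections and the degree of entry loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ionescu and Russo proved that a projective manifold with quadratic entry locus has birational partial tangential projections, and obtained a weak converse. We treat entry loci of arbitrary degree. Let $2\mu$ be the degree of the general entry locus of $X$, let $e$ be the degree of the general partial tangential projection, and let $w$ be the degree of its image. For manifolds defined by quadrics we prove that $\mu=e$. Hence the full converse holds for them, for every dimension, codimension and secant defect. Under a weaker hypothesis on the intersection of $X$ with a general tangent space, we prove the sharp bound $\mu\deg(SX)\leq\binom{ew+1}{2}$. When the image has minimal degree, the converse is proved with no further hypothesis.
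\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\p^N$ be a projective manifold of dimension $n$, with secant variety $SX$ and secant defect $\delta=2n+1-\dim(SX)$. Two varieties of dimension $\delta$ are attached to $X$. One is the {\it entry locus} $\Sigma_p$, traced on $X$ by the secant lines through a general point $p\in SX$. The other is the general fibre of the {\it tangential projection} $\pi_x:X\map W_x$, whose centre is the tangent space $T_xX$ at a general point. Write $2\mu$ for the degree of $\Sigma_p$ and $w$ for the degree of $W_x$. Write $e$ for the degree of the {\it $\delta$-partial tangential projection}, whose centre is a general subspace of codimension $\delta$ in $T_xX$ containing $x$. When $\delta=0$, the number $\mu$ counts the secant lines through $p$, and $e=\deg(\pi_x)$. The manifolds with $\mu=1$ are those with {\it quadratic entry locus}, or QEL-manifolds.

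The main theorem of Ionescu and Russo \cite[Theorem 2.1]{IR}, which extends a result of \cite{CMR}, says that $\mu=1$ implies $e=1$. From $e=1$ they deduce only that two general points of $X$ lie on a $\delta$-dimensional quadric contained in $X$, that is, that $X$ is an LQEL-manifold. Their degeneration argument gives $e\leq\mu$. It gives no upper bound for $\mu$, because it does not follow all the secant lines through $p$ as $p$ tends to $x$.

For $\delta=0$, the question whether $e=1$ implies $\mu=1$ goes back to Bronowski \cite{Br}. Ciliberto and Russo conjectured a positive answer when $W_x$ has minimal degree, and proved this for smooth surfaces \cite{CR}. The conjecture is also known for curves \cite{CK} and for linearly normal smooth threefolds in $\p^7$ \cite{CMR}. Massarenti and Mella \cite{MM} found singular counterexamples. They conjectured a positive answer, for any $W_x$, when the Gauss map is non-degenerate, and hence for all manifolds. They proved it when the trisecant planes of $X$ sweep out a variety of dimension $3n+2$.

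Theorem~\ref{main} bounds $\mu$ from above for all values of $e$ and $\delta$. If $X$ is defined by quadrics, then
\[\mu=e\qquad\text{and}\qquad\mult_x(SX)=w.\]
In particular, such a manifold is QEL exactly when its general $\delta$-partial tangential projection is birational. The equality $\mu=e$ already fails for a rational quartic in $\p^3$. For the larger class of {\it tangentially regular} manifolds (Definition~\ref{regular}) we prove
\[\mu\cdot\deg(SX)\leq\binom{ew+1}{2}.\]
When $SX=\p^N$ this yields $e\leq\mu\leq e(e+1)/2$, and the upper bound is attained for every $n$ and every $e$. The bounds in \cite[Theorems 2.7 and 4.2]{CR} go in the opposite direction. Finally, if $W_x$ has minimal degree, then $e=1$ implies $\mu=1$ for every manifold. We do not settle this implication for arbitrary $X$ and $W_x$; see Remark~\ref{open}.

The first two results come from the leading terms of functions on the abstract secant variety along the locus of secant lines through $x$. The conormal bundle of this locus is known from work on sufficiently positive embeddings, see \cite{Be,Ul}. Here $X$ may be covered by lines, and the secant map need not be birational. For the inequality we count conditions at $ew+1$ points and use the secant lines joining them to save half of these conditions. Improving a count of jets by means of curves in the base locus is a familiar device in the study of Seshadri constants, see for instance \cite{Na}. Section~3 compares $\Sigma_p$ with the fibres of $\pi_x$ and gives examples. Section~4 contains two applications.

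\section{Preliminaries}

The ground field is $\C$. A {\it general} point means a point which is generic over a countable algebraically closed field over which all previous choices are defined. We assume throughout that
\begin{equation}\label{setup}
\begin{split}
&X\subset\p^N=\p(V)\text{ is a smooth irreducible non-degenerate projective variety}\\
&\text{of dimension }n\geq1,\text{ codimension at least }2\text{ and secant defect }\delta\geq0.
\end{split}
\end{equation}
Then $\delta<n$. A hat denotes an affine cone, and $\widehat T_x\subset V$ is the cone over $T_xX$. The hyperplane class of $X$ and its pull-backs to blowing-ups of $X$ are denoted by $H$. We call $X$ {\it quadratic} if it is a scheme-theoretic intersection of quadrics.

The numbers $\mu$, $e$ and $w$ are those of the Introduction. By Terracini's Lemma, $W_x\subseteq\p^{N-n-1}$ has dimension $n-\delta$. So $W_x$ and $SX$ have the same codimension, which we call $h$. Thus $W_x$ has minimal degree when $w=h+1$.

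Let $x\in X$ be general. The scheme $Y_x$ of lines through $x$ contained in $X$ is smooth, possibly empty. Each such line $\lambda$ has normal bundle $\O(1)^{m}\oplus\O^{n-1-m}$, where $m=\dim_\lambda Y_x$; see \cite{Hw}. Let $X_x$ be the blowing-up of $X$ at $x$, with exceptional divisor $E$. The strict transforms $\widetilde\lambda$ of these lines sweep out a smooth subvariety $C_x\subset X_x$, which is a $\p^1$-bundle over $Y_x$. Since $\widetilde\lambda$ has normal bundle $\O^m\oplus\O(-1)^{n-1-m}$ in $X_x$ and $\O^m$ in $C_x$, we have
\begin{equation}\label{conormalC}
N^*_{C_x/X_x}|_{\widetilde\lambda}\simeq\O(1)^{n-1-m}.
\end{equation}
The hyperplanes containing $T_xX$ cut out a subsystem of $|H-2E|$. Its base scheme $\Bs_x\subset X_x$ contains $C_x$.

\begin{Definition}\label{regular}
The manifold $X$ is {\it tangentially regular} if, for general $x$, the schemes $\Bs_x$ and $C_x$ coincide outside a closed subset of dimension less than $\delta$. For $\delta=0$ this means that $\Bs_x=C_x$.
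\end{Definition}

If $SX=\p^N$, then $\Bs_x$ is defined by $n+1-\delta$ equations. The condition then asks that the lines through $x$ be the only cause of excess dimension. The next lemma is close to an observation in \cite{IR2}.

\begin{Lemma}\label{quadratic}
If $X$ is quadratic, or a general isomorphic projection of a quadratic manifold, then $\Bs_x=C_x$. In particular, $X$ is tangentially regular.
\end{Lemma}

\begin{proof}
Let $X$ be quadratic and put $x=(1:0:\dots:0)$. Write the equations of $X$ as $X_0l_i+q_i$, where $l_i$ and $q_i$ are forms in the other variables. The $l_i$ define $T_xX$, and the $l_i,q_i$ together define $Y_x\subset\p^{N-1}$.

The blowing-up of $\p^N$ at $x$ is a $\p^1$-bundle over $\p^{N-1}$. Write its points as $(X_0:\rho u)$, where $(X_0:\rho)$ is the fibre coordinate. On $X_x$ we have $X_0l_i(u)+\rho q_i(u)=0$, and $\Bs_x$ is defined by the sections $\theta_i=l_i(u)/\rho$. Thus $l_i(u)=\rho\theta_i$ and $q_i(u)=-X_0\theta_i$. As $\rho$ and $X_0$ have no common zero, $\Bs_x$ is the inverse image of the scheme $Y_x$, which is $C_x$.

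Now project from a general linear space of dimension less than $h$. This space misses the cone over $W_x$ with vertex $T_xX$, which has codimension $h$. Hence the projection changes neither $\Bs_x$ nor $C_x$.
\end{proof}

\begin{Proposition}\label{section}
Let $X'=X\cap L'$, where $L'$ is a general linear space of codimension $\delta$.
\begin{enumerate}
\item[(i)] We have $\delta(X')=0$. The numbers $\mu$, $e$, $w$, $h$, $\deg(SX)$ and $\mult_x(SX)$, for general $x$, are the same for $X$ and $X'$.
\item[(ii)] If $X$ is tangentially regular, so is $X'$.
\item[(iii)] $X$ is a QEL-manifold if and only if $\mu=1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may regard $L'$ as general among the spaces through a general $p\in SX$, or among those through a general $x\in X$.

The secant lines through $p$ form a cone of dimension $\delta+1$, which $L'$ cuts in finitely many lines. These are the secant lines of $X'$ through $p$. So $SX'=SX\cap L'$, $\delta(X')=0$, and $\Sigma_p(X')=\Sigma_p(X)\cap L'$ consists of $2\mu$ points. By the Trisecant Lemma there are $\mu$ lines, so the cone has degree $\mu$. If $\mu=1$, the cone is a linear space and $\Sigma_p$ is a quadric hypersurface in it. This gives (iii). General linear sections through $x$ preserve the degree of $SX$ and its multiplicity at $x$.

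Put $L=T_xX\cap L'=T_xX'$. The tangential projection of $X'$ is the restriction of $\pi_x$. Its image has dimension $n-\delta$, so it is $W_x$. The projection $\pi_L$ maps $X$ into the cone over $W_x$ with vertex $\p^{\delta-1}$, and maps $L'$ onto a general complement of the vertex. A general point of the section of this cone by the complement is a general point of the cone. The fibre of $\pi_L|_X$ over it lies in $L'$, so it is a general fibre of the tangential projection of $X'$. Thus $\pi_L|_X$ is generically finite onto the cone, and (i) follows.

Finally, $X'_x$ is cut on $X_x$ by $\delta$ general members of the base point free system of hyperplanes through $x$. It cuts $\Bs_x$ in the base scheme for $X'$, meets $C_x$ transversally, and misses a given closed set of dimension less than $\delta$. This proves (ii).
\end{proof}

By \cite[Theorem 2.3]{IR}, a manifold with $\delta=0$ satisfies $\deg(\pi_x)\leq\mu$. Proposition~\ref{section} therefore gives, for every $\delta$,
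\begin{equation}\label{lower}
e\leq\mu.
\end{equation}

\begin{Lemma}\label{vanishing}
Let $C$ be a smooth subvariety of a manifold. Assume that $C$ is covered by smooth rational curves on which its conormal bundle is a sum of copies of $\O(1)$. If a line bundle has degree $-b<0$ on these curves, then all its sections vanish to order at least $b$ along $C$.
\end{Lemma}

\begin{proof}
Suppose that a section has order exactly $k$ along a component of $C$. On a general curve of the family, its leading term is a non-zero section of a sum of copies of $\O(k-b)$. Hence $k\geq b$.
\end{proof}

\section{Tangential projections and the number of secant lines}

Our main result is the following. Parts (i) and (iii) give converses to \cite[Theorem 2.1(i)]{IR}.

\begin{Theorem}\label{main}
Let $X\subset\p^N$ be as in \eqref{setup} and let $x\in X$ be general.
\begin{enumerate}
\item[(i)] Assume that $X$ is quadratic. More generally, assume that $X$ is tangentially regular and contains every line through $x$ which meets it in a scheme of length at least $3$. Then
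\[\mu=e\qquad\text{and}\qquad\mult_x(SX)=w.\]
In particular, $X$ is a QEL-manifold if and only if its general $\delta$-partial tangential projection is birational onto its image.
\item[(ii)] If $X$ is tangentially regular, then
\[\mu\cdot\deg(SX)\leq\binom{ew+1}{2}.\]
If moreover $SX=\p^N$, then $e\leq\mu\leq\binom{e+1}{2}$.
\item[(iii)] If $e=1$ and $W_x$ has minimal degree, then $X$ is a QEL-manifold.
\end{enumerate}
\end{Theorem}

The hypotheses pass to general linear sections. By Proposition~\ref{section} we may therefore assume {\it throughout this section that $\delta=0$}. We put
\[s=2n+1=\dim(SX),\qquad\eps=ew.\]

Let $X^{[2]}$ be the Hilbert scheme of subschemes of length two, which is smooth. Consider
\[B=\{(\xi,p)\in X^{[2]}\times\p^N\mid p\in\langle\xi\rangle\},\qquad Z=\{(\xi,p)\in B\mid p\in\xi\}.\]
Then $B$ is a $\p^1$-bundle over $X^{[2]}$, and the projection $\sigma:B\to SX$ has degree $\mu$. Put $\O_B(1)=\sigma^*\O(1)$. The divisor $Z$ is the blowing-up of $X\times X$ along the diagonal, and $\sigma|_Z$ is the first projection. It is a smooth morphism, with fibre $Z_x\simeq X_x$ over $x$. Near a point of $Z$ off the diagonal, $\sigma$ has the form
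\begin{equation}\label{chart}
(x',y,t)\longmapsto[\widehat x'+t\widehat y],
\end{equation}
where $\widehat x',\widehat y$ are local liftings to $V$ and $Z=\{t=0\}$.

Choose affine coordinates $u_1,\dots,u_n,v_1,\dots,v_{N-n}$ centred at $x$, with $T_xX=\{v=0\}$. Let $N^*$ be the conormal bundle of $Z_x$ in $B$.

\begin{Lemma}[cf.\ \cite{Be,Ul}]\label{conormal}
We have $N^*\simeq\O^n\oplus\O(H-2E)$, the second summand being $\O(-Z)|_{Z_x}$. The $\sigma^*u_i$ give a basis of the first summand. The $\sigma^*v_j$ give the sections of the second summand which define $\pi_x$.
\end{Lemma}

\begin{proof}
The $\sigma^*u_i$ trivialize the conormal bundle of $Z_x$ in $Z$, so they split the conormal sequence. Let $H_1,H_2$ be the two hyperplane classes on $Z$, and let $E$ also denote the exceptional divisor of $Z$. The double cover $Z\to X^{[2]}$ has relative canonical class $E$. The relative canonical class of $B\to X^{[2]}$ restricts on $Z$ to $-2H_1+(H_1+H_2-E)$. By adjunction $-Z|_Z=H_2-H_1-2E$, which restricts to $H-2E$ on $Z_x$.

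The $v_j$ vanish to second order on $X$ at $x$, so the classes of the $\sigma^*v_j$ lie in the second summand. By \eqref{chart}, this summand is identified with $\O(H)$ over $X\setminus\{x\}$ in such a way that $\sigma^*v_j$ becomes $v_j(y)$. Every unit on $X\setminus\{x\}$ is constant, so the two identifications agree up to a scalar.
\end{proof}

Suppose that $X$ is tangentially regular. Let $\widetilde X$ be the blowing-up of $X_x$ along $C_x=\Bs_x$, with exceptional divisor $G$. Then $\pi_x$ becomes a morphism $\widetilde X\to W_x$, and the pull-back of $\O(1)$ is $M=\O(H-2E-G)$. Let
\[\cP=\p(\O^n\oplus M)\]
be the bundle of one-dimensional quotients over $\widetilde X$. It has dimension $s-1$. Over $X_x\setminus C_x$ it coincides with the exceptional divisor of the blowing-up of $B$ along $Z_x$.

The sections $u_i,v_j$ of $\O_\cP(1)$ define a morphism $g:\cP\to\p^{N-1}$. It has degree $e$ onto the cone over $W_x$ with vertex $\p^{n-1}$. Since $g$ is induced by $\sigma$, this cone lies in the projectivized tangent cone of $SX$ at $x$, and it has the same dimension. As in \cite[Theorem 3.1]{CR}, we obtain
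\begin{equation}\label{multlower}
\mult_x(SX)\geq w.
\end{equation}

\begin{Proposition}\label{leading}
Let $X$ be tangentially regular and put $R_a=H^0(Z_x,S^aN^*)$. Then $R_a=H^0(\cP,\O_\cP(a))$. Consequently $R=\bigoplus_{a\geq0}R_a$ is a finitely generated $\C[u,v]$-module, and
\[\dim R_a=\eps\,\frac{a^{s-1}}{(s-1)!}+O(a^{s-2}).\]
\end{Proposition}

\begin{proof}
The class $j(H-2E)$ has degree $-j$ on the curves $\widetilde\lambda$. By \eqref{conormalC} and Lemma~\ref{vanishing}, its sections vanish to order at least $j$ along $C_x$. So $H^0(X_x,j(H-2E))=H^0(\widetilde X,M^j)$ for all $j\geq0$. The first assertion now follows from Lemma~\ref{conormal}. The others hold because $R_a=H^0(\p^{N-1},(g_*\O_\cP)(a))$.
\end{proof}

Let $\cP^\circ\subset\cP$ be the open set of quotients which are non-zero on $M$. It corresponds to the directions transversal to $Z$. It is the total space of a vector bundle over $\widetilde X$, with zero section $\{u=0\}$.

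\begin{Lemma}\label{points}
Let $X$ be tangentially regular. There is an integer $c\geq0$ with the following property. Let $y_1,\dots,y_\eps\in X$ be general points, and let $q_j\in\cP^\circ$ be any point over $y_j$. For all $a,b\geq0$, the elements of $R_a$ vanishing to order at least $b$ at every $q_j$ form a space of dimension at most
\[\eps\cdot\max\left\{0,\ \binom{a+c+s-1}{s-1}-\binom{b+s-2}{s-1}\right\}.\]
\end{Lemma}

\begin{proof}
The dimension in question is an upper semicontinuous function of $\eps$ distinct points of $\cP$. It is invariant under the $\C^*$-action which scales the $u_i$. Passing to the limit under this action, we may assume that the $q_j$ lie on the zero section. Since the $y_j$ are general, it is then enough to prove the bound for one particular set of $\eps$ distinct points of the zero section.

The $u_i$ and $n+1$ general combinations of the $v_j$ define a morphism $\gamma:\cP\to\p^{s-1}$ of degree $\eps$. On $\cP^\circ$ it is a base change of the induced map $\widetilde X\to\p^n$. Let $o$ be a general point of $\{u=0\}=\p^n\subset\p^{s-1}$. Then $\gamma$ is finite and \'etale over a neighbourhood of $o$, and $\gamma^{-1}(o)$ consists of $\eps$ points of the zero section. For these points the space in question is
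\[H^0\bigl(\p^{s-1},\m_o^b\cdot(\gamma_*\O_\cP)(a)\bigr).\]
The sheaf $\gamma_*\O_\cP$ is torsion free of rank $\eps$, so it embeds in $\O(c)^\eps$ for some $c\geq0$. The dimension is therefore at most $\eps\cdot h^0(\m_o^b(a+c))$, which is the stated number.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(i)}]
A quadratic manifold satisfies the more general hypothesis, by Lemma~\ref{quadratic} and B\'ezout's Theorem.

We first show that $\sigma^{-1}(x)$ is connected. Let $(\xi,x)$ be a point of it outside $Z_x$. The line $\lambda=\langle\xi\rangle$ meets $X$ in a scheme of length at least $3$, so it lies in $X$. Then $\lambda^{[2]}\times\{x\}\simeq\p^2$ lies in $\sigma^{-1}(x)$, contains $(\xi,x)$ and meets $Z_x$.

Let $A=(\sigma_*\O_B)_x$. It is a finite module of rank $\mu$ over the local ring $(\O_{SX,x},\m)$. Let $F^a\subset A$ consist of the functions vanishing to order at least $a$ along $Z_x$. Taking leading terms embeds $\bigoplus F^a/F^{a+1}$ in $R$ as a $\C[u,v]$-submodule. By Proposition~\ref{leading}, this submodule is generated in degrees at most $c_0$, for some $c_0$. Hence $F^a\subset\m^{a-c_0}A+F^{a+1}$ for $a\geq c_0$. Iterating, we get
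\begin{equation}\label{approx}
F^a\subset\m^{a-c_0}A+F^b\qquad\text{for all }b\geq a\geq c_0.
\end{equation}

By the Theorem on Formal Functions, the $\m$-adic completion $A'$ of $A$ is the ring of formal functions on $B$ along $\sigma^{-1}(x)$. An element of $\bigcap_bF^bA'$ has zero Taylor series at the points of $Z_x$. Since $B$ is smooth and $\sigma^{-1}(x)$ is connected, this element is zero. By Chevalley's Lemma, each $\m^kA$ therefore contains $F^b$ for large $b$. So \eqref{approx} gives $F^a\subset\m^{a-c_0}A$, and
\[\dim(A/\m^{a-c_0}A)\leq\dim(A/F^a)\leq\sum_{j<a}\dim R_j.\]
Comparing the coefficients of $a^s/s!$, we find
\[\mu\cdot\mult_x(SX)\leq ew.\]
By \eqref{lower} and \eqref{multlower}, this forces $\mu=e$ and $\mult_x(SX)=w$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(ii)}]
Choose $\eps+1$ general points $x_0,\dots,x_\eps\in X$. Let $\widetilde B$ be the blowing-up of $B$ along the disjoint subvarieties $Z_{x_i}$, with exceptional divisors $E_i$. For $m,a\geq0$ put
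\[U(m,a)=H^0\Bigl(\widetilde B,\ \O_B(m)\bigl(-a\textstyle\sum_iE_i\bigr)\Bigr).\]
For fixed $m$, these spaces form a decreasing filtration of $H^0(B,\O_B(m))$ with zero intersection. Since $\O_B(1)$ is trivial on $Z_{x_i}$, restriction to the $E_i$ gives an injection
\[U(m,a)/U(m,a+1)\hookrightarrow\bigoplus_{i=0}^{\eps}R_a(x_i),\]
where $R_a(x_i)$ is the space $R_a$ for the point $x_i$.

For $i\neq j$, let $\ell_{ij}\subset B$ be the fibre over $\{x_i,x_j\}\in X^{[2]}$. Its normal bundle is trivial, with fibre the direct sum of the Zariski tangent spaces of $X$ at $x_i$ and at $x_j$. It meets $Z$ transversally in two points, one on $Z_{x_i}$ and one on $Z_{x_j}$. The tangent space of $Z_{x_i}$ maps onto the second summand, and that of $Z_{x_j}$ onto the first. So the strict transform $\widetilde\ell_{ij}$ has normal bundle $\O(-1)^{2n}$.

The line bundle defining $U(m,a)$ has degree $m-2a$ on $\widetilde\ell_{ij}$. By Lemma~\ref{vanishing}, every element of $U(m,a)$ vanishes along $\widetilde\ell_{ij}$ to order at least
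\[b(a)=\max\{2a-m,0\}.\]
Its image in $R_a(x_i)$ therefore vanishes to order at least $b(a)$ at the $\eps$ points $\widetilde\ell_{ij}\cap E_i$, $j\neq i$. These are points of $\cP^\circ$ over the general points $x_j$, so Lemma~\ref{points} applies. Take one constant $c$ for all $i$; it does not depend on $m$. The bound in the lemma is zero for $a>m+c$. Hence
\begin{align*}
h^0(B,\O_B(m))&\leq(\eps+1)\,\eps\sum_{a=0}^{m+c}\left[\binom{a+c+s-1}{s-1}-\binom{b(a)+s-2}{s-1}\right]\\
&=(\eps+1)\,\eps\left(1-\frac12\right)\frac{m^s}{s!}+O(m^{s-1}).
\end{align*}
On the other hand, $h^0(B,\O_B(m))=\mu\deg(SX)\,m^s/s!+O(m^{s-1})$. This proves the inequality. If $SX=\p^N$, then $w=\deg(SX)=1$, and \eqref{lower} gives the lower bound.
\end{proof}

We turn to part (iii), where $X$ is not assumed to be tangentially regular. For the rest of the section, let $e=1$ and $w=h+1$.

Choose general points $z_1,\dots,z_h\in\widehat X$ and let $\Lambda\subset V$ be their span. Put $\Pi=\p(V/\Lambda)\simeq\p^s$, and denote images in $V/\Lambda$ and in $\Pi$ by a bar. For general $x$, let $\phi_x:X\map\p^n$ be the projection from $\widehat T_x+\Lambda$. The span of $h+1$ general points of $W_x$ meets $W_x$ transversally, and in these points only. It follows that $\phi_x$ is birational, and that
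\[\Theta_i=(\widehat T_x+\widehat T_{z_i}+\Lambda)/\Lambda\]
is a hyperplane of $V/\Lambda$ for each $i$.

By Terracini's Lemma, the composition $f:B\map\Pi$ of $\sigma$ with the projection from $\Lambda$ is dominant. Let $\nu:S^\sharp\to\Pi$ be the normalization of $\Pi$ in the function field of $B$. We shall show that $\deg(\nu)=1$.

\begin{Lemma}\label{local}
Let $x$ be general. Let $y\in Z_x$ be a point at which the subsystem of $|H-2E|$ defining $\phi_x$ has no base point and $\phi_x$ is a local isomorphism. Then, in suitable analytic coordinates near $y\in B$, the map $f$ is
\[(u,t,r)\longmapsto(u,t,tr),\qquad u,r\in\C^n,\]
with $Z=\{t=0\}$ and $Z_x=\{u=t=0\}$. In particular, $f$ is \'etale near $y$ outside $Z$.
\end{Lemma}

\begin{proof}
The projection from $\Lambda$ embeds the germ $(X,x)$ in $\Pi$. Choose local coordinates $u_1,\dots,u_n,v_0,\dots,v_n$ at $\overline x$ in which the image is $\{v=0\}$. Then $f^*v_j=t'g_j$, where $t'$ is an equation of $Z$. By Lemma~\ref{conormal}, the $g_j|_{Z_x}$ are the sections defining $\phi_x$. We may assume $g_0(y)\neq0$. Then $f^*u_i$, $t=f^*v_0$ and $r_j=g_j/g_0$ are the required coordinates.
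\end{proof}

\begin{Proposition}\label{branch}
Every irreducible component $\Delta$ of the branch divisor of $\nu$ is a cone whose vertex contains the image of $\widehat T_{z_i}$, for some $i$.
\end{Proposition}

\begin{proof}
Let $\Omega\subset S^\sharp$ be a ramification divisor over $\Delta$. The map $S^\sharp\map B$ is defined at its general point. We claim that $\sigma$ sends the image of $\Omega$ into $\p(\Lambda)$.

Suppose not. Then $f$ is a morphism at the general point of this image, and it lifts to $S^\sharp$ there. So $\Omega$ is identified with a prime divisor of $B$ which is not contracted by $f$ and along which $df$ is singular. In particular $\Omega\neq Z$. Outside $Z$ and the divisor of non-reduced $\xi$, the rank of $df$ at $(\{x,y\},p)$ depends only on $\dim(\widehat T_x+\widehat T_y+\Lambda)$. This leaves two cases.

In the first case, $\Omega$ is the divisor of non-reduced $\xi$. Its image is the tangent variety of $\overline X$, which must then have dimension $2n$. So the second fundamental form of $\overline X$ at a general point, viewed as a quadratic map $\C^n\to\C^{n+1}$, is generically of rank $n$. Its components are the restrictions to $E$ of the sections defining $\phi_x$. Thus $E$ is not in the base locus and is not contracted. Being birational, $\phi_x$ is a local isomorphism at the general point of $E$. By Lemma~\ref{local}, $f$ is \'etale at some points of $\Omega$, a contradiction.

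In the second case, $\Omega$ comes from a prime divisor $D\subset X\times X$ other than the diagonal. Let $\widehat D\subset\widehat X\times\widehat X$ be the corresponding divisor. The sum map $\widehat X\times\widehat X\to V/\Lambda$ is singular along $\widehat D$, and its restriction to $\widehat D$ is generically finite. So at a general point $(x,y)\in\widehat D$ the kernel of its differential is spanned by one vector $(\alpha,\beta)$, which is not tangent to $\widehat D$. After exchanging the factors if necessary, $(0,\beta)$ is not tangent to $\widehat D$. Then $D$ dominates the first factor, and $\beta$ is transversal to the fibre $\widehat D_x$.

The kernel of $\widehat T_y\to V/(\widehat T_x+\Lambda)$ is spanned by $\beta$. This map is therefore injective on the tangent space of $\widehat D_x$, which contains $y$. So $y$ is not a base point, and $\phi_x$ does not contract the component of $D_x$ through $y$. Again $\phi_x$ is a local isomorphism at $y$, and Lemma~\ref{local} gives a contradiction. The claim is proved.

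Let $k$ be a countable algebraically closed field of definition of $X$. Let $K\subset\C$ be the algebraic closure of the field generated over $k$ by the coordinates of the $z_i$. Then $\Delta$ is defined over $K$. Write $V=\Lambda\oplus V'$, with $V'$ defined over $k$, and identify $V'$ with $V/\Lambda$.

Take a formal arc through a general point of $\Omega$ whose image in $SX$ lies neither in $\p(\Lambda)$ nor in the singular locus. By the claim, this image lifts to
\[p(t)=c(t)+t^rb(t),\qquad c(t)=\sum_jc_j(t)z_j,\quad b(t)\in V'[[t]],\]
where $r\geq1$, $c(0)\neq0$, and $[b(0)]$ is a generic point of $\Delta$ over $K$. Let $T\subset V((t))$ be the tangent space of $\widehat{SX}$ at $p(t)$. Apply $\mathrm{id}_\Lambda\oplus t^{-r}\mathrm{id}_{V'}$ to $T$, and let $T_0\subset\Lambda\oplus V'$ be the limit at $t=0$. It has dimension $s+1$.

The space $T$ contains $p$ and $dp/dt$. It also contains $\partial p$ for every $k$-derivation $\partial$ of $\C$, acting on coefficients, because $SX$ is defined over $k$. The vectors $p$ and $p-(t/r)\,dp/dt$ show that $(c(0),b(0))$ and $(c(0),0)$ lie in $T_0$. So the projection of $T_0$ to $V'$ has dimension at most $s$. This projection contains $b(0)$, and it contains $\partial b(0)$ for every $K$-derivation $\partial$. By genericity these vectors span the tangent space of $\widehat\Delta$ at $b(0)$, which has dimension $s$. Hence the projection equals this tangent space.

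Choose $i$ with $c_i(0)\neq0$, and let $\tau\in\widehat T_{z_i}$. Since $(z_1,\dots,z_h)$ is generic over $k$, there is a $k$-derivation $\partial$ with $\partial z_i=\tau$ and $\partial z_j=0$ for $j\neq i$. The vector $t^r\partial p$ shows that $(0,c_i(0)\overline\tau)\in T_0$. So the general tangent space of $\widehat\Delta$ contains the image of $\widehat T_{z_i}$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(iii)}]
Let $x$ be general. A branch component through $\overline x$ contains $\overline X$. By Proposition~\ref{branch}, it contains the cone over $\overline X$ whose vertex is the image of some $\widehat T_{z_i}$. This cone is smooth at $\overline x$, with tangent space the hyperplane $\p(\Theta_i)$. So it is the whole component.

Let $\widetilde\Pi$ be the blowing-up of $\Pi$ at $\overline x$, with exceptional divisor $\mathbb E\simeq\p^{s-1}$. Let $\mathbb E_i\subset\mathbb E$ be the hyperplane defined by $\Theta_i$. By purity of the branch locus and the previous paragraph, the strict transform of the branch locus meets $\mathbb E$ only inside $\bigcup_i\mathbb E_i$.

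Let $\widetilde S\to\widetilde\Pi$ be the normalization in the function field of $B$. Blow up $Z_x$ in the local form of Lemma~\ref{local}. In the chart with coordinates $(u/t,t,r)$, the map to $\widetilde\Pi$ is a local isomorphism. Since $\phi_x$ is birational, we obtain a prime divisor $\mathbb E'\subset\widetilde S$ mapping birationally, hence isomorphically, onto $\mathbb E$. The map $\widetilde S\to\widetilde\Pi$ is \'etale at the general point of $\mathbb E'$.

We claim that it is also \'etale at the general point of every prime divisor $\Gamma\subset\mathbb E'\simeq\mathbb E$. If $\Gamma$ is none of the $\mathbb E_i$, the cover is locally branched at most along $\mathbb E$. Its germ at the point is then a cyclic cover $t\mapsto t^d$, and $d=1$ because the cover is unramified along $\mathbb E'$.

Suppose that $\Gamma=\mathbb E_i$. The projection from $\Lambda$ extends to a morphism $\psi$ near the exceptional divisor of the blowing-up of $X$ at $[z_i]$. The map $\phi_x$ sends this divisor onto the hyperplane of $\p^n$ defined by $\Theta_i$, so it is a local isomorphism at its general point. Let $y$ vary near such a point, and consider
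\[(x',y,t)\longmapsto[\widehat\psi(x')+t\widehat\psi(y)].\]
The computation in Lemma~\ref{local} gives this map the same local form. After blowing up $\{x'=x,\ t=0\}$, it lifts to $\widetilde S$ by normality. This yields a local section of $\widetilde S\to\widetilde\Pi$ at a general point of $\mathbb E_i$, taking $\mathbb E$ into $\mathbb E'$. A finite normal cover is \'etale along a local section, so the claim follows.

Let $x^\sharp\in S^\sharp$ be the point to which $\mathbb E'$ is contracted. Let $\mathbb E^\circ\subset\mathbb E'$ be the open set where $\widetilde S\to\widetilde\Pi$ is \'etale. Near $\mathbb E$, the variety $\widetilde\Pi$ is the total space of $\O_{\mathbb E}(-1)$. So a function regular at $x^\sharp$ expands along $\mathbb E^\circ$ as a series with terms in $H^0(\mathbb E^\circ,\O(j))$, $j\geq0$. The complement of $\mathbb E^\circ$ has codimension at least two, so these terms are homogeneous polynomials. We obtain a retraction of the completed local ring of $S^\sharp$ at $x^\sharp$ onto that of $\Pi$ at $\overline x$. The first ring is a domain of dimension $s$, since $S^\sharp$ is normal. Hence the retraction is an isomorphism, and $\nu$ is \'etale at $x^\sharp$.

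Finally, let $x,y$ be general and put $\ell=\langle\overline x,\overline y\rangle$. The fibre of $B$ over $\{x,y\}$ gives a lifting $\ell^\sharp\subset S^\sharp$ of $\ell$ through $x^\sharp$ and $y^\sharp$. The map $\nu$ is \'etale at these two points. It is \'etale at the other points of $\ell^\sharp$ because $\widehat T_x+\widehat T_y+\Lambda=V$. So $\ell^\sharp$ is a connected component of $\nu^{-1}(\ell)$. But the inverse image of a line under a finite surjection from an irreducible projective variety onto $\p^s$ is connected \cite[Theorem 2.1]{FL}. Thus $\deg(\nu)=1$. So $f$ is birational, and $\mu=1$.
\end{proof}

\section{Entry loci versus tangential fibres}

By \cite[Proposition 2.2]{IR}, the general fibre of $\pi_x$ is contained in a limit of entry loci. For quadratic manifolds it accounts for the whole degree of the entry locus.

\begin{Proposition}\label{fibre}
Let $X$ as in \eqref{setup} be quadratic, with $\delta>0$. Let $F$ be the closure of a general fibre of $\pi_x$. Then $\deg(F)=\deg(\Sigma_p)$.
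\end{Proposition}

\begin{proof}
Cutting with $\delta-1$ general hyperplanes through $x$, we may assume $\delta=1$. Let $\widetilde X$ be the blowing-up of $X_x$ along $C_x$, with exceptional divisor $G$. By Lemma~\ref{quadratic}, $\pi_x$ becomes a morphism on $\widetilde X$, given by a subsystem of $|H-2E-G|$.

By \eqref{conormalC}, $G$ is covered by curves on which $H$, $E$, $G$ have degrees $1,1,-1$. These curves are contracted, so the image of $G$ has dimension at most $n-2<\dim(W_x)$. The general fibre $\widetilde F$ therefore misses $G$, and $H\cdot\widetilde F=2E\cdot\widetilde F$.

The partial tangential projection restricts on $\widetilde F$ to a base point free pencil in $|H-E|$. So $e=(H-E)\cdot\widetilde F$, and $\deg(F)=2e$. By Theorem~\ref{main}(i), this equals $2\mu$.
\end{proof}

\begin{Examples}\label{examples}
A general projection of $X$ to $\p^{\dim(SX)}$ replaces $\mu$ by $\mu\deg(SX)$ and $e$ by $ew$. If $X$ is quadratic, the image is tangentially regular by Lemma~\ref{quadratic}.
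\vskip4pt

(i) A smooth rational normal scroll of dimension $n$ and degree $d\geq n+2$ has $\delta=0$, $e=\mu=1$, $w=d-n-1$ and $\deg(SX)=\binom{d-n}{2}$; see \cite[Section 5]{CR}. Its general projection to $\p^{2n+1}$ has $e=d-n-1$ and $\mu=\binom{e+1}{2}$. So Theorem~\ref{main}(ii) is sharp for every $n$ and every $e$. These projections also show that the condition on trisecant lines in Theorem~\ref{main}(i) cannot be dropped.
\vskip4pt

(ii) The bound is also sharp among defective LQEL-manifolds. For $b\geq2$, the Segre variety $\p^2\times\p^b$ has $\delta=2$ and $W_x=\p^1\times\p^{b-1}$, of degree $b$. Its secant variety consists of the $3\times(b+1)$ matrices of rank at most two, and has degree $\binom{b+1}{2}$. Its general projection to $\p^{2b+3}$ has $e=b$, and its entry locus is a union of $\binom{b+1}{2}$ quadric surfaces.
\vskip4pt

(iii) Smoothness is essential. The following is a variant of the examples in \cite{MM}. Let $X\subset\p^7$ be the join of two twisted cubics spanning disjoint linear spaces. Its affine cone is the product of the two affine cones, so $X$ is defined by quadrics and $\pi_x$ is birational onto $\p^3$. A general vector can be written as $(a+a')+(b+b')$, with $a,a'$ on the first cone and $b,b'$ on the second. The two ways of pairing the summands give $\mu=2$.
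\end{Examples}

\begin{Remark}\label{open}
Two natural statements are not proved here. The first is that $e=1$ implies $\mu=1$ for every manifold. For $\delta=0$ this is the smooth case of \cite[Conjecture 1.4]{MM} for secant lines.

The second is Theorem~\ref{main}(ii) without tangential regularity. This hypothesis fails for $\p^1\times C\subset\p^5$, where $C$ is a smooth plane curve of degree $b\geq3$. There $e=b-1$ and $\mu=\binom b2$, so the inequality still holds. A smooth rational curve of degree $d$ in $\p^3$ has $\mu=\binom{d-1}{2}$, so for it the inequality says that a general tangent line does not meet the curve again. A proof without the hypothesis would thus contain this case of Kaji's tangential trisecant lemma \cite{Ka}.
\end{Remark}

\section{Two applications}

The first application is the generalized Bronowski conjecture \cite[Remark 4.6]{CR} for secant lines to manifolds, extended to every secant defect. The assertion about the degree is due to Choe and Kwak \cite[Theorem 1.4]{CK}; we include a short proof. They also reduce the conjecture to the case $h=0$ by internal projections, but that reduction does not preserve smoothness.

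\begin{Theorem}
Let $X$ be as in \eqref{setup}. If its general $\delta$-partial tangential projection is birational onto a variety of minimal degree, then $X$ is a QEL-manifold and $\deg(SX)=\binom{h+2}{2}$.
\end{Theorem}

\begin{proof}
The image is a cone over $W_x$, so Theorem~\ref{main}(iii) applies. For the degree we may assume $\delta=0$. The proof of that theorem shows that the projection of $SX$ from $h$ general points of $X$ is birational.

Let $L\simeq\p^{h+1}$ be spanned by $h+2$ general points of $X$, taken as its coordinate points. Choose two of them, say the $i$-th and the $j$-th, and let $L_{ij}$ be the span of the others. Let $p$ be a general point of the line joining the chosen two. By birationality, $\langle L_{ij},p\rangle$ meets $SX\setminus L_{ij}$ only at $p$, and transversally.

Every component of $SX\cap L$ has positive dimension, so some ratio of coordinates $X_i/X_j$ is non-constant on it. By the above, the component is the corresponding line. Thus $SX\cap L$ consists of $\binom{h+2}{2}$ lines, each of multiplicity one.
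\end{proof}

The second application bounds the degree of the secant variety. When $\delta=0$, the product $\mu\deg(SX)$ is the number of apparent double points of $X$.

\begin{Proposition}
Let $X$ be as in \eqref{setup}, of degree $d$.
\begin{enumerate}
\item[(i)] If $X$ is quadratic and $SX$ has multiplicity $m$ along $X$, then
\[\deg(SX)\leq\frac{m(\mu m+1)}{2}.\]
In particular, a quadratic QEL-manifold satisfies $\deg(SX)\leq\binom{m+1}{2}$.
\item[(ii)] Assume that $\delta=0$ and that no tangent line at a general point meets $X$ in a scheme of length at least $3$. Then $X$ has at most $\binom{d-2^n+1}{2}$ apparent double points.
\end{enumerate}
\end{Proposition}

\begin{proof}
In (i), we have $e=\mu$ and $w=m$ by Theorem~\ref{main}(i). In (ii), $\Bs_x$ is empty, so $X$ is tangentially regular and $ew=(H-2E)^n=d-2^n$. Both assertions now follow from Theorem~\ref{main}(ii).
\end{proof}

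\end{document}
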